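\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}
\title{Good Determinantal Schemes and the\\ de Rham--Saito Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
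{\renewcommand{\thefootnote}{}
\footnotetext{{\em 2020 Mathematics Subject Classification:} Primary 14M12;
Secondary 13C40, 14F06, 15A75}}

\section{Introduction}

Complete intersections, rational normal scrolls and arithmetically
Cohen-Macaulay schemes of codimension two have a common description. In each
case the ideal is generated by the maximal minors of a homogeneous matrix, and
the codimension is as large as the size of the matrix allows. Such schemes are
called standard determinantal. They are called good if, after a change of
basis, the matrix still has the largest possible codimension when one row is
dropped. General references for ideals of minors are \cite{BV} and \cite{E}.

Kreuzer, Migliore, Nagel and Peterson found two geometric descriptions of the
good determinantal schemes over an infinite field.

\begin{mainthm}[\cite{KMNP}, Theorems 3.1 and 3.4]
For a nonempty closed subscheme $X\subset\PP^n$ of codimension $r+1\geq 2$,
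these three conditions are equivalent:
\begin{enumerate}
\item $X$ is good determinantal;
\item there is a first Buchsbaum-Rim sheaf of rank $r+1$ whose dual has a
regular section with zero-locus $X$;
\item $X$ is standard determinantal, and $X\setminus Y$ is a local complete
intersection for some subscheme $Y\subset X$ of codimension $r+2$ in $\PP^n$.
\end{enumerate}
\end{mainthm}

Their proof studies the cokernel of the matrix. It uses the acyclicity of the
Eagon-Northcott and Buchsbaum-Rim complexes (\cite{EN}, \cite{BR}), the theorem
of Buchsbaum and Eisenbud on the annihilator of the cokernel \cite{BE}, and a
realization of the cokernel as an ideal (\cite{E}, Theorem A2.14). It also
passes through two further equivalent conditions. Later papers such as
\cite{BF} and \cite{KM} quote the theorem, and we know of no other proof.

The proof given here needs none of these four results and constructs no free
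resolution. Write a matrix $A$ as a matrix $A'$ followed by a last row
$\alpha$. Expanding determinants gives two inclusions for the ideals of maximal
minors:
\[
I(A')\cdot\alpha(\ker A')\ \subset\ I(A)\ \subset\ \alpha(\ker A').
\]
The ideal on the right defines the zero-locus in (b). So (a) $\Leftrightarrow$
(b) comes down to cancelling the factor $I(A')$. For (c) we need the local
number of generators of $I(A)$. Both the cancellation and this number follow in
a few lines from the division lemma of de Rham \cite{dR} and Saito \cite{S}, a
statement of exterior algebra used in singularity theory. The lemma has a short
inductive proof, which we include. The only results we quote are the textbook
properties of grade in Fact~\ref{grade}.

Let us say what is borrowed. Lemma~\ref{division} and its proof are Saito's.
The conclusions of Proposition~\ref{minors} are classical: unmixedness goes
back to Macaulay \cite{M}, and both parts follow from \cite{EN}. From
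\cite{KMNP} we keep the ideas of treating a section as an extra row, cancelling
an ideal of larger height, counting local generators, and choosing a suitable
minimal generator of the cokernel. Our contribution is to carry out these steps
with only the displayed inclusions and the division lemma.

Section~\ref{prelim} contains the definitions and the division lemma, and
Section~\ref{char} proves the theorem. In Section~\ref{appl}, which is not
needed for the proof, we extend the theorem to finite fields.

\section{Preliminaries}\label{prelim}

Throughout, $k$ is an infinite field, $R=k[x_0,\dots,x_n]$, and
$\fm=(x_0,\dots,x_n)$. We write $I_X$ for the saturated ideal of
$X\subset\PP^n$ and $\kappa(\fp)$ for the residue field of a prime $\fp$. The
unit ideal has infinite height and grade. The empty scheme has codimension
$n+1$, but $X$ is always nonempty.

For a matrix $A$ with $t$ rows, $I(A)$ is the ideal of $t\times t$ minors; it is
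the unit ideal if $t=0$. {\em We always write $A'$ for $A$ with its last row
removed.} By Laplace expansion, $I(A)\subset I(A')$. A matrix over $R$ is
homogeneous if it represents a map $F\to G$ of degree zero between graded free
modules.

\begin{definition}\label{def-good}
Let $X\subset\PP^n$ have codimension $r+1$. A {\em defining matrix} of $X$ is a
homogeneous $t\times(t+r)$ matrix $A$ with $I(A)=I_X$. The scheme $X$ is
{\em standard determinantal} if it has a defining matrix, and {\em good
determinantal} if it has one with $\hgt I(A')\geq r+2$.
\end{definition}

\begin{definition}\label{def-BR}
A {\em first Buchsbaum-Rim sheaf} of rank $r+1$ is the sheaf $\cB$ associated
to the kernel of a homogeneous $(t-1)\times(t+r)$ matrix $A'$ with
$\hgt I(A')\geq r+2$. A section of the dual $\cB^*$ is a map
$\cB\to\cO_{\PP^n}$. Its image is the ideal sheaf of the {\em zero-locus}, and
the section is {\em regular} if this scheme has codimension $r+1$.
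\end{definition}

These are the notions of \cite{KMNP}; see Remark~\ref{conventions}.

\begin{fact}[\cite{BH}, 1.2.10 and 2.1.4]\label{grade}
Let $I$ be an ideal of a Noetherian ring $S$. If $x\in I$ is a nonzerodivisor,
then the ideal $I/xS$ of $S/xS$ has grade $\grade I-1$. If $M$ is a finitely
generated module with support $V(I)$, then $\Ext^i_S(M,S)=0$ for $i<\grade I$.
For $S=R$, grade equals height.
\end{fact}

Given a $t\times m$ matrix $A$ over a ring $S$, we view its rows
$\alpha_1,\dots,\alpha_t$ as elements of $E=S^m$. Let $\fa$ be the ideal which
they generate in the exterior algebra $\bigwedge E$, and put
$\Omega=\alpha_1\wedge\dots\wedge\alpha_t$. The coordinates of $\Omega$
generate $I(A)$, and $\Omega\wedge\fa=0$.

\begin{lemma}[de Rham--Saito \cite{S}]\label{division}
Let $S$ be Noetherian and let $\omega\in\bigwedge^pE$ with $p<\grade I(A)$. If
$\Omega\wedge\omega=0$, then $\omega\in\fa$.
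\end{lemma}

\begin{proof}
Suppose first that $I(A)=S$, as happens when $t=0$. The claim is local, and
locally the $\alpha_i$ are part of a basis of $E$. Expand $\omega$ in this
basis. The equation $\Omega\wedge\omega=0$ says that every monomial which
occurs contains some $\alpha_i$, as claimed.

In general we use induction on $p+t$, for all rings at once. We may assume
$I(A)\neq S$. Choose a nonzerodivisor $x\in I(A)$. If $p=0$ then $x\omega=0$, so
$\omega=0$. Let $p>0$. The first case applies over $S[1/x]$, so after replacing
$x$ by a power we have
\[
x\omega=\sum_i\alpha_i\wedge\eta_i,\qquad
\eta_i\in{\textstyle\bigwedge^{p-1}}E .
\]
Multiplying by all the $\alpha_j$ with $j\neq i$ gives
$\Omega\wedge\eta_i\equiv0$ modulo $x$. Since $I(A)/xS$ has grade greater than
$p-1$, induction over $S/xS$ gives $\eta_i\in x\zeta_i+\fa$ for some
$\zeta_i\in\bigwedge^{p-1}E$. Put
$\omega'=\omega-\sum_i\alpha_i\wedge\zeta_i$. Then $x\omega'\in\fa^2$.

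The form $\Omega'=\alpha_1\wedge\dots\wedge\alpha_{t-1}$ kills every
$\alpha_i\wedge\alpha_j$, hence it kills $\fa^2$. Cancelling $x$, we get
$\Omega'\wedge\omega'=0$. As $I(A')\supset I(A)$, the induction hypothesis
applies to $A'$ and gives $\omega'\in\fa$. Therefore $\omega\in\fa$.
\end{proof}

\begin{prop}\label{minors}
Let $A$ be a $t\times(t+r)$ matrix over $R$ such that $I=I(A)$ has height at
least $r+1$.
\begin{enumerate}
\item $I:J=I$ for every ideal $J$ of height at least $r+2$.
\item If $A$ has rank $t-s$ over $\kappa(\fp)$, then the minimal number of
generators of $I_\fp$ is $\binom{r+s}{r}$.
\end{enumerate}
\end{prop}

\begin{proof}
Identify $\bigwedge^{t+r}E$ with $R$, so that $I=\Omega\wedge\bigwedge^rE$.

(a) Choose $0\neq x\in J$ outside the finitely many primes of height $r+1$ which
contain $I$. Then $\hgt(I+xR)\geq r+2$, so the image of $I$ in $R/xR$ has grade
greater than $r$. If $f\in I:J$, write $xf=\Omega\wedge\omega$ with
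$\omega\in\bigwedge^rE$. Lemma~\ref{division} over $R/xR$ gives
$\omega\in x\zeta+\fa$ for some $\zeta\in\bigwedge^rE$. Hence
$xf=x\,\Omega\wedge\zeta$, and $f=\Omega\wedge\zeta\in I$.

(b) By Lemma~\ref{division}, the kernel of the surjection $\bigwedge^rE\to I$ is
$\fa\cap\bigwedge^rE$. Thus $I\cong\bigwedge^rN$, where
$N=E/\sum_iR\alpha_i$. The vector space $N\otimes\kappa(\fp)$ has dimension
$r+s$, so $I\otimes\kappa(\fp)$ has dimension $\binom{r+s}{r}$.
\end{proof}

\begin{remark}\label{conventions}
The definitions in \cite{KMNP} ask that $I(A')$, whose zero set is the support
of $\coker A'$, define a scheme of codimension exactly $r+2$. They then admit
complete intersections and sums of line bundles by convention. This gives the
same schemes and sheaves as our definitions. Indeed, if $\hgt I(A')>r+2$, then
Proposition~\ref{minors}(a) applied to $A'$ gives $I(A')=I(A'):I(A')=R$. In that
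case $A'$ is split surjective, so in a suitable homogeneous basis it consists of
a zero block and an identity block. Its kernel is then free, and $I(A)$ is
generated by $r+1$ entries of the last row of $A$.
\end{remark}

\section{Characterizations of Good Determinantal\\ Schemes}\label{char}

We first compute the zero-locus of a section which is given by a row.

\begin{lemma}\label{row}
Let $A$ be a $t\times(t+r)$ matrix over $R$ with $\hgt I(A')\geq r+2$. Put
$B=\ker A'$, and view the last row of $A$ as a linear form
$\alpha:R^{t+r}\to R$. If one of the ideals $I(A)$ and $\alpha(B)$ has height at
least $r+1$, then they are equal.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{sandwich}
I(A')\cdot\alpha(B)\ \subset\ I(A)\ \subset\ \alpha(B).
\end{equation}
For $b\in B$, the vector $Ab=(0,\dots,0,\alpha(b))^T$ is a linear combination of
the columns of $A$. So the determinant formed by $Ab$ and any $t-1$ columns of
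$A$ lies in $I(A)$. Up to sign it is $\alpha(b)$ times the corresponding minor
of $A'$, which proves the first inclusion. For the second, take a $t\times t$
submatrix of $A$. The cofactors of its last row, padded with zeros, form a
vector $b$ with $A'b=0$, and $\alpha(b)$ is the determinant of the submatrix.

Under either hypothesis, (\ref{sandwich}) shows that $\hgt I(A)\geq r+1$. Hence
$\alpha(B)\subset I(A):I(A')=I(A)$ by Proposition~\ref{minors}(a).
\end{proof}

\begin{thm}\label{section}
A subscheme $X\subset\PP^n$ of codimension $r+1\geq2$ is good determinantal if
and only if it is the zero-locus of a regular section of $\cB^*$ for some first
Buchsbaum-Rim sheaf $\cB$ of rank $r+1$.
\end{thm}

\begin{proof}
Let $A$ be a defining matrix of $X$ with $\hgt I(A')\geq r+2$. Twist so that its
last row is a map $\alpha:F\to R$ of degree zero. Then $B=\ker A'$ gives a first
Buchsbaum-Rim sheaf $\cB$ of rank $r+1$, and $\alpha(B)=I_X$ by
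Lemma~\ref{row}. So $\alpha|_B$ gives a regular section of $\cB^*$ with
zero-locus $X$.

Conversely, let $\cB$ come from $A':F\to G'$ as in Definition~\ref{def-BR}.
Since taking sections is left exact, $\bigoplus_dH^0(\cB(d))$ is $B=\ker A'$. A
section of $\cB^*$ with zero-locus $X$ is therefore a map $B\to R$ of degree
zero whose image defines $X$. As $\hgt I(A')\geq3$, Fact~\ref{grade} gives
\[
\Ext^1_R(F/B,R)\cong\Ext^2_R(\coker A',R)=0 .
\]
So this map extends to a map $\alpha:F\to R$, which we may take of degree zero.
Append $\alpha$ to $A'$ as a last row, and call the resulting homogeneous matrix
$A$. The ideal $\alpha(B)$ defines $X$, so it has height $r+1$, and it equals
$I(A)$ by Lemma~\ref{row}. Finally $\hgt\fm=n+1\geq r+2$, so $I(A)$ is saturated
by Proposition~\ref{minors}(a). Thus $I(A)=I_X$, and $X$ is good.
\end{proof}

The next result completes the proof of the theorem in the introduction.

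\begin{thm}\label{lci}
A standard determinantal scheme $X\subset\PP^n$ of codimension $r+1\geq2$ is
good if and only if $X\setminus Y$ is a local complete intersection for some
subscheme $Y\subset X$ of codimension $r+2$ in $\PP^n$. In that case every
defining matrix $A:F\to G$ satisfies $\hgt I(A')\geq r+2$ in a suitable
homogeneous basis of $G$.
\end{thm}

\begin{proof}
Suppose that $X$ is good, and take $A$ and $\cB$ as in the first paragraph of
the previous proof. If $I(A')=R$, then $X$ is a complete intersection and any
$Y$ will do. Otherwise $I(A')$ defines a subscheme $Y\subset X$ of codimension
$r+2$ (Remark~\ref{conventions}). Outside $Y$ the map $A'$ is surjective, so
$\cB$ is locally free of rank $r+1$ there. As $\cB$ maps onto the ideal sheaf of
$X$, the scheme $X\setminus Y$ is locally cut out by $r+1$ equations.

For the converse let $A:F\to G$ be any defining matrix. Let
$\fp_1,\dots,\fp_\ell$ be the primes of height $r+1$ containing $I_X$, and put
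$V_i=(\coker A)\otimes\kappa(\fp_i)$. These spaces are nonzero because
$I(A)\subset\fp_i$. Each $\fp_i$ is the generic point of a component of $X$ and
lies outside $Y$, so $(I_X)_{\fp_i}$ is generated by $r+1$ elements. Since
$r\geq1$, we have $\binom{r+s}{r}>r+1$ for $s\geq2$. Hence $\dim V_i=1$ by
Proposition~\ref{minors}(b).

Let $d$ be the largest degree of a basis element of $G$. The $k$-linear map
$G_d\to G/\fm G$ is nonzero. So is each map $G_d\to V_i$: take a basis element
with nonzero image in $V_i$, and bring it to degree $d$ with a power of a
variable not in $\fp_i$. As $k$ is infinite, some $g\in G_d$ lies in none of the
kernels of these $\ell+1$ maps. Since $g\notin\fm G$, it is the last element of
some homogeneous basis of $G$. In this basis $A'$ is the map $F\to G/Rg$. It is
surjective over each $\kappa(\fp_i)$, because $g$ spans $V_i$. Thus $I(A')$
contains $I_X$ and lies in no $\fp_i$, so $\hgt I(A')\geq r+2$.
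\end{proof}

\section{Applications and Examples}\label{appl}

We used that $k$ is infinite only in the choice of $g$. A defining matrix is
not required to be minimal, either here or in \cite{KMNP}, and this lets us drop
the assumption.

\begin{cor}\label{finite}
The theorem in the introduction holds over every field.
\end{cor}

\begin{proof}
Only the last paragraph of the proof of Theorem~\ref{lci} has to be changed. For
each $i$, multiply a basis element of $G$ having nonzero image in $V_i$ by a
form which lies in every $\fp_j$ with $j\neq i$, but not in $\fp_i$. Call the
product $g_i$. After multiplying each $g_i$ by a power of a variable not in
$\fp_i$, we may assume that they all have the same degree. Then $g=\sum_ig_i$
spans every $V_i$. The matrix
\[
\begin{bmatrix}A&g\\0&1\end{bmatrix}
\]
is again a defining matrix of $X$. The ideal of maximal minors of $[\,A\ \ g\,]$
contains $I_X$ and lies in no $\fp_i$, so $X$ is good.
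\end{proof}

\begin{example}
The last assertion of Theorem~\ref{lci} can fail over a finite field. Let
$k=\mathbb F_2$ and let $X\subset\PP^2$ consist of the three coordinate points,
with defining matrix
\[
A=\begin{bmatrix}x_0&x_1&0\\0&x_1&x_2\end{bmatrix}
\]
(compare \cite{KMNP}, Example 4.10). After any homogeneous change of basis of
$G$, the row $A'$ is $(x_0,x_1,0)$, $(0,x_1,x_2)$ or $(x_0,0,x_2)$. In each case
$I(A')$ has height 2. But for $g=(x_2,\ x_0+x_1)^T$ the maximal minors of
$[\,A\ \ g\,]$ generate $\fm^2$, which has height 3. So the enlarged matrix in
the proof of Corollary~\ref{finite} shows that $X$ is good.
\end{example}

\end{document}
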